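\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\ve}{\mathscr{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal Wasserstein Rates in the Markov Chain Central Limit Theorem, with an Application to Least-Squares TD Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the central limit theorem for vector-valued functions of a Markov chain holds in the $p$-Wasserstein distance at the rate $n^{-1/2}$, for every $p\geq1$, under a moment condition of order $p+2$. This is the order needed for independent summands. The chain need not be geometrically ergodic, and the limiting covariance may be singular. We also find the optimal exponent when fewer moments are available and, for bounded functions of uniformly ergodic chains, the optimal dependence on the dimension. As an application, we obtain the rate $n^{-1/2}$ for least-squares Temporal Difference (TD) learning.
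\end{abstract}

\section{Introduction}

From \citep{polyak} onward, the study of efficiency in stochastic approximation has relied on central limit theorems for martingales and Markov chains. A statement about a run of finite length requires a rate of convergence in these theorems. Let $\{X_k\}$ be a Markov chain with invariant distribution $\pi$, let $g$ be an $\R^d$-valued function with $\pi g=0$, and let $U_n=n^{-1/2}\sum_{k=1}^ng(X_{k-1})$. \citet{srikant} considered chains satisfying a geometric drift condition with a Lyapunov function $\ve$ such that $\|g\|^s\leq C\ve$. He showed that the $1$-Wasserstein distance between $U_n$ and its normal limit is $O(n^{-(s-2)/2})$ if $2<s<3$, and $O((\log n)^2/\sqrt n)$ if $s=4$. He asked whether the logarithm can be removed, what holds in the $p$-Wasserstein distance $\W_p$, and whether the dependence on $d$ known for independent vectors carries over.

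For independent summands, $\W_p=O(n^{-1/2})$ when moments of order $p+2$ are finite. See \citep{rio,bobkov} for $d=1$ and, in higher dimension, \citep{raic} for $p=1$ and \citep{bonis} for $p\geq2$. For isotropic summands bounded by $\beta$, the worst-case order of $\W_2$ is $\beta\sqrt{d/n}$ \citep{zhai,bonis}. For Markov chains, the best multivariate results that we know of are due to Zhang and Xie. Under the drift condition, \citet{zxa} obtain the rate $n^{-1/2}$ in $\W_1$ if $s>3$, and the rate $n^{-1/4}$ in $\W_p$ if $p\geq2$ and $s=p+2$. For uniformly ergodic chains and $p\geq2$, \citet{zxb} obtain the rate $n^{-1/2}$ when $g$ has more than $2p$ moments, and leave weaker moment conditions open. If $\|g\|\leq\beta$ and the limiting covariance is $I$, their bound is of order $d^{1/4}\beta^{5/2}/\sqrt n$. Related work includes $\W_1$ bounds for time-dependent functions \citep{wu}, $\W_2$ bounds for real-valued weakly dependent sequences \citep{dmr,hl}, and $\W_p$ bounds for general martingales with $3p$ moments \citep{fks}.

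Our goal is to close the gap between Markov chains and independent summands. Like \citet{srikant}, who builds on \citep{rollin,anastasiou}, we use a Lindeberg decomposition and two Poisson equations, one for the reward and one for its conditional covariance. We bound each Lindeberg step directly in $\W_p$, as in \citep{zhai,fks}, and we use regeneration \citep{athreya,nummelin}, as in \citep{bolthausen,zxa}. The improvement comes from dividing the problem into two parts:
\begin{itemize}
\item We first add to the sum an independent Gaussian vector with variance proportional to $n$. The last Lindeberg steps then cost no more than the first, so no logarithm appears. Moreover, the higher moments are needed only to discard increments larger than $\sqrt n$.
\item We then show that the first half of the trajectory already contains such a Gaussian vector, up to a bounded error. To find it, we condition on the endpoints of blocks (compare \citealp{peligrad}) and extract a sum of random signs (compare the Bernoulli part of \citealp{mcdonald}). This vector smooths the second half of the trajectory. Once the second half has been replaced by a Gaussian vector, it smooths the first half.
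\end{itemize}

We obtain the following results.
\begin{itemize}
\item Our main result, Theorem~\ref{thm:general}, states that for $s>2$ and $1\leq p\leq s$,
\[
\W_p(U_n,\Sigma_\infty^{1/2}Z)=O\bigl(n^{-\min\{1/2,\,(s-2)/(2p)\}}\bigr),\qquad Z\sim N(0,I).
\]
It assumes $s$ moments for the partial sums within a regeneration cycle, $s/2$ moments for the length of a cycle, and a moment condition on the initial segment. It covers the drift condition with $\|g\|^s\leq C\ve$, and uniformly ergodic chains with $\pi\|g\|^s<\infty$ and $p<s$. In particular, $s=p+2$ gives the rate $n^{-1/2}$.
\item If the chain is uniformly ergodic, $\Sigma_\infty=I$ and $\|g\|\leq\beta$, Theorem~\ref{thm:dimension} gives the bound $C\beta\sqrt{d/n}$ whenever this is at most one. Here $C$ depends only on $p$ and the mixing time. For $\beta$ of order $\sqrt d$, this improves $d^{3/2}/\sqrt n$ to $d/\sqrt n$.
\item Proposition~\ref{prop:lower} shows that neither the exponent in the first bound nor the order of the second can be improved.
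\item Theorem~\ref{thm:td} gives the rate $n^{-1/2}$ for least-squares TD learning with unbounded features.
\end{itemize}
Unlike \citet{zxb}, we do not track the dependence of the constants on $p$, and we do not treat weighted sums.

Section~\ref{sec:mart} proves the smoothed bound for martingales. Section~\ref{sec:markov} contains the results for Markov chains, Section~\ref{sec:td} the application, and Section~\ref{sec:concl} some remaining questions. Two lemmas on Gaussian approximation are proved in the appendix.

\section{Martingale Central Limit Theorem}\label{sec:mart}

This section treats a martingale that is stopped early and then completed by an independent Gaussian vector.

\subsection{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix or tensor, $\|\cdot\|_{op}$ for the operator norm, and $\|Y\|_p=(E\|Y\|^p)^{1/p}$. The vector $Z\sim N(0,I)$ is independent of everything else, and $\gamma_v=N(0,vI)$. The distance $\W_p(Y,Y')$ is the infimum of $\|Y-Y'\|_p$ over all couplings. It is nondecreasing in $p$ and does not increase under convolution with a common law. Since $\W_p^p$ is jointly convex, bounds between conditional laws can be averaged. We also use $\|AZ\|_p\leq C_p\|A\|$ and Burkholder's inequality
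\[
\Bigl\|\max_k\bigl\|\textstyle\sum_{j\leq k}\xi_j\bigr\|\Bigr\|_q\leq C_q\Bigl\|\bigl(\textstyle\sum_j\|\xi_j\|^2\bigr)^{1/2}\Bigr\|_q,\qquad q\geq2,
\]
for martingale differences $\xi_j$. The constants in both are independent of the dimension. The letter $C$ denotes constants that may change from line to line.

Let $\{\F_k\}_{k\geq0}$ be a filtration, and let $\F_{-1}$ be trivial. Consider adapted vectors $m_k\in\R^d$ and positive integers $\tau_k$ for $k\geq1$, and adapted symmetric matrices $\Phi_k$ for $k\geq0$. Put $M_k=\sum_{j\leq k}m_j$, $T_k=\sum_{j\leq k}\tau_j$, $\rho_0=\|\Phi_0\|^{1/2}$, and
\[
H_k=\Phi_k-\Phi_{k-1}-\tau_kI,\qquad
\rho_k=\|m_k\|+\sqrt{d\tau_k}+\|\Phi_k\|^{1/2}+\|\Phi_{k-1}\|^{1/2}.
\]

\begin{assumption}\label{as:mart}
Fix $s>2$. There are constants $K_s$ and $K_\Phi$ such that, for every $k\geq1$:
\begin{enumerate}
\item $E(m_k\mid\F_{k-1})=0$ and $E(m_km_k^T+H_k\mid\F_{k-1})=0$.
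\item $E(\rho_k^s\mid\F_{k-2})\leq K_s$ and $\|\Phi_{k-1}\|\leq K_\Phi$.\hfill$\diamond$
\end{enumerate}
\end{assumption}

One should think of $\tau_k$ as the time taken by step $k$. Item (1) then says that variance accumulates at unit rate, up to a telescoping term.

The next two lemmas are proved in Appendix~\ref{app:gauss}. The first bounds one Lindeberg step. The second is a variant, for sums of random signs, of the bound in \citep{bonis}.

\begin{lemma}\label{lem:step}
For each $p\geq1$ there are $a_p>0$ and $C_p$, independent of $d$, with the following property. Let $y_0,y$ be random vectors and $H_0,H$ random symmetric matrices, with $(y_0,H_0)$ measurable with respect to a $\sigma$-field $\mathcal H$. If $\varrho_0=\|y_0\|+\|H_0\|^{1/2}$ and $\varrho=\|y\|+\|H\|^{1/2}$ are at most $a_p$, then
\begin{align*}
&\W_p\bigl(y_0+(I+H_0)^{1/2}Z,\ y_0+y+(I+H_0+H)^{1/2}Z\bigr)\\
&\leq C_p\Bigl(E\|E(y\mid\mathcal H)\|+E\|E(yy^T+H\mid\mathcal H)\|+\|E[y\otimes(yy^T+3H)]\|+E[\varrho^3(\varrho+\varrho_0)]\Bigr).
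\end{align*}
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $v_1,\dots,v_L\in\R^d$ satisfy $\|v_j\|\leq b$, let $\delta=\|\sum_jv_jv_j^T-I\|$, and let $\epsilon_j$ be independent uniform signs. Then, with $C_p$ depending only on $p\geq1$,
\[
\W_p\Bigl(\sum_j\epsilon_jv_j,\,Z\Bigr)\leq C_p\bigl(b\sqrt d\,(1+\delta)+\delta\bigr).
\]
\end{lemma}

\subsection{Rate of Convergence}

\begin{theorem}\label{thm:mart}
Suppose that Assumption~\ref{as:mart} holds, $1\leq p\leq s$ and $c\in(0,1)$. There is $C=C(p,s,c)$ such that, for every positive integer $n\geq CK_\Phi$ and every stopping time $N\geq1$ with $T_{N-1}\leq(1-c)n$,
\[
\W_p\bigl(M_N+(n-T_N)_+^{1/2}Z,\ \sqrt n\,Z\bigr)\leq C\sqrt n\Bigl(\Lambda_n^{1/p}+\Lambda_n+\frac{K_\Phi}{n}+\Delta_n\Bigr),
\]
where $\Lambda_n=K_sn^{1-s/2}$ and $\Delta_n=K_sn^{1-\min\{s,3\}/2}$. If $s\geq4$, one may instead take $\Delta_n=\kappa_3/\sqrt n+\kappa_4/n$, where $\kappa_3,\kappa_4$ are any constants such that, for all $k\geq1$,
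\[
\bigl\|E\bigl(\one_{\{k\leq N\}}m_k\otimes(m_km_k^T+3H_k)\mid\F_{k-2}\bigr)\bigr\|\leq\kappa_3,\qquad
E\bigl(\rho_k^3(\rho_k+\rho_{k-1})\mid\F_{k-2}\bigr)\leq\kappa_4.
\]
\end{theorem}

\begin{proof}
Note that $N\leq n$. Let $a>0$ be a small constant depending on $p$ and $c$, and suppose that $K_\Phi\leq a^2n$. Put $\chi_k=\one\{\rho_k\leq a\sqrt n\}$. Then
\begin{equation}\label{eq:tail}
E\bigl((1-\chi_k)\rho_k^j\mid\F_{k-2}\bigr)\leq Cn^{j/2}\,\frac{\Lambda_n}{n},\qquad 0\leq j\leq s.
\end{equation}
Define $y_0=0$, $H_0'=\Phi_0$ and, for $k\geq1$,
\[
y_k=\one_{\{k\leq N\}}\chi_km_k,\qquad H_k'=\one_{\{k\leq N\}}(\Phi_k-\Phi_{k-1}-\chi_k\tau_kI).
\]
For $k\geq-1$, let $M_k'=\sum_{j=0}^ky_j$, $V_k=nI+\sum_{j=0}^kH_j'$ and $Y_k=M_k'+V_k^{1/2}Z$. For $k\geq0$ we have $V_k=(n-\sum_{j\leq k\wedge N}\chi_j\tau_j)I+\Phi_{k\wedge N}$, and the sum in parentheses is at most $(1-c+a^2)n$. Hence, for small $a$,
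\begin{equation}\label{eq:sizes}
\tfrac c2nI\preceq V_k\preceq2nI,\qquad \|y_k\|+\|H_k'\|^{1/2}\leq\min\{\rho_k,3a\sqrt n\}.
\end{equation}

We compare $Y_{k-1}$ with $Y_k$ for $1\leq k\leq n$. Condition on $\F_{k-2}$ and apply the map $x\mapsto V_{k-2}^{-1/2}(x-M'_{k-2})$. By \eqref{eq:sizes}, for small $a$ the resulting laws are as in Lemma~\ref{lem:step}, with $\mathcal H=\F_{k-1}$. The map multiplies the norm of a tensor of order $j$ by at most $Cn^{-j/2}$, and undoing it multiplies $\W_p$ by at most $\sqrt{2n}$. By item (1) of Assumption~\ref{as:mart},
\[
\|E(y_k\mid\F_{k-1})\|\leq E((1-\chi_k)\rho_k\mid\F_{k-1}),\quad
\|E(y_ky_k^T+H_k'\mid\F_{k-1})\|\leq E((1-\chi_k)\rho_k^2\mid\F_{k-1}).
\]
So \eqref{eq:tail} bounds the first two terms in the lemma by $C\Lambda_n/n$. Since $\rho_k\geq1$, the last two are at most
\[
Cn^{-3/2}E\bigl(\min\{\rho_k,3a\sqrt n\}^3\mid\F_{k-2}\bigr)\leq CK_sn^{-\min\{s,3\}/2}.
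\]
If $s\geq4$, they are also at most $C(\kappa_3n^{-3/2}+\Lambda_n/n+\kappa_4n^{-2})$, because truncation changes the third-order tensor by at most $C(1-\chi_k)\rho_k^3$. Summing over $k$ gives, for either choice of $\Delta_n$,
\[
\W_p(Y_0,Y_n)\leq C\sqrt n\,(\Lambda_n+\Delta_n).
\]

It remains to treat the two ends. Removing $\Phi_0$ from $V_0$, or $\Phi_N$ from $V_n$, changes the square root by at most $CK_\Phi/\sqrt n$ in norm. Restoring the truncated $m_k$ and $\tau_k$ then changes $Y_n$ by at most $C\|\sum_{k\leq n}\xi_k\|_p$ in $L^p$, where $\xi_k=(1-\chi_k)\rho_k$. Here we used the subadditivity of the square root and $\|Z\|_p\leq C\sqrt d$. Let $J$ be the sum of the $\xi_k$ over the indices $k\leq n$ of one parity. With all sums over that parity,
\[
J^p\leq C\sum_k\xi_k^p+C\sum_k\xi_k\Bigl(\sum_{j<k}\xi_j\Bigr)^{p-1}.
\]
Now \eqref{eq:tail} gives $EJ^p\leq Cn^{p/2}\Lambda_n+C\sqrt n\Lambda_nEJ^{p-1}$. Thus $\|J\|_p\leq C\sqrt n(\Lambda_n^{1/p}+\Lambda_n)$, which finishes the proof.
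\end{proof}

\section{Markov Chain Central Limit Theorem}\label{sec:markov}

In this section $\{X_k\}_{k\geq0}$ is a Markov chain on a standard Borel space $\mathcal S$, with kernel $P$, initial distribution $\eta$ and a unique invariant distribution $\pi$. Given a reward $r:\mathcal S\to\R^d$ with $\pi\|r\|<\infty$, put
\[
g=r-\pi r,\qquad S_n=\sum_{k=1}^ng(X_{k-1}),\qquad U_n=S_n/\sqrt n.
\]
We write $\Sigma_\infty$ for the covariance of the normal limit of $U_n$. If Poisson's equation $\hat g-P\hat g=g$ has a solution in $L^2(\pi)$, then $\Sigma_\infty=E_\pi(\xi_1\xi_1^T)$, where $\xi_k=\hat g(X_k)-P\hat g(X_{k-1})$ \citep[Chapter~17]{meyn}. This is the matrix used in \citep{srikant}.

A \emph{regeneration time} is a stopping time $\tau\geq1$, possibly using auxiliary randomization, with the following property. There is a probability measure $\nu$ such that, under every $P_x$, the time $\tau$ is finite and $X_\tau$ has law $\nu$ and is independent of $\tau$.

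The standard construction is by splitting \citep{athreya,nummelin}. Suppose that $P^{m_0}(x,\cdot)\geq\varepsilon\nu$ for all $x$ in a set $\mathcal C$ that is reached almost surely from every state. Whenever the chain is at a state $x\in\mathcal C$ and no trial is in progress, begin a trial of $m_0$ steps. If it ends at $y$, declare it successful with probability $\varepsilon\frac{d\nu}{dP^{m_0}(x,\cdot)}(y)$. Whatever the past, a trial succeeds with probability $\varepsilon$, and given success $y$ has law $\nu$. So the end of the first successful trial is a regeneration time.

Repeating the stopping rule gives times $0=T_0<T_1<\cdots$. The $k$th \emph{cycle} is the path from $T_{k-1}$ to $T_k$, with both endpoints included. Let $\F_k$ be the history up to $T_k$, and put
\[
\tau_k=T_k-T_{k-1},\quad \zeta_k=X_{T_k},\quad R_k=\sqrt{\tau_k}+\max_{T_{k-1}\leq j\leq T_k}\|S_j-S_{T_{k-1}}\|,\quad N(t)=\min\{k:T_k\geq t\}.
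\]
We will use three facts. First, by the strong Markov property,
\begin{equation}\label{eq:indep}
\text{for $k\geq1$, cycle $k+1$ starts from $\nu$ and is independent of $(\F_{k-1},\tau_k)$.}
\end{equation}
Second, if $E_\nu\tau<\infty$, the occupation measure of a cycle started from $\nu$ is finite and invariant, so
\begin{equation}\label{eq:kac}
E_\nu\sum_{k<\tau}f(X_k)=(E_\nu\tau)\,\pi f.
\end{equation}
Third, if $F_k$ is a fixed nonnegative function of the $k$th cycle and $t\geq1$ is an integer, then
\begin{equation}\label{eq:last}
E_xF_{N(t)}\leq E_xF_1+E_\nu\bigl(F_1\min\{\tau,t\}\bigr).
\end{equation}
To see this, split according to the time $j<t$ at which cycle $N(t)$ begins. The events $\{T_k=j\}$ are disjoint in $k$, so by \eqref{eq:indep} each $j\geq1$ contributes at most $E_\nu(F_1;\tau\geq t-j)$.

At regeneration times, both Poisson equations can be solved explicitly. When $E_\nu R_1^2<\infty$, define $h(x)=E_xS_\tau$ and
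\begin{equation}\label{eq:mk}
m_k=S_{T_k}-S_{T_{k-1}}+h(\zeta_k)-h(\zeta_{k-1}),\quad
\Sigma=\frac{E_\nu(m_1m_1^T)}{E_\nu\tau},\quad
\Phi(x)=E_x(m_1m_1^T-\tau\Sigma).
\end{equation}
Then $\nu h=0$ by \eqref{eq:kac}, and $\nu\Phi=0$. Hence, if $\Sigma=I$, item (1) of Assumption~\ref{as:mart} holds with $\Phi_k=\Phi(\zeta_k)$. For positive integers $t,v$ and $N=N(t)$,
\begin{equation}\label{eq:overshoot}
\|S_t-M_N\|\leq2R_N+\|h(\zeta_N)-h(\zeta_0)\|,\qquad 0\leq\sqrt v-(t+v-T_N)_+^{1/2}\leq\sqrt{\tau_N}.
\end{equation}
If $t\leq n$ and $cn\leq v\leq n$, then $T_{N-1}\leq(1-c/2)(t+v)$, so Theorem~\ref{thm:mart} can be applied with $t+v$ in place of $n$.

\subsection{Finite State Space and Uniformly Ergodic Markov Chains}

We begin with the lemma that finds a Gaussian vector inside a sum. In its applications, $B_j$ is the increment over the $j$th block of the trajectory, $\omega_j$ is the duration of the block, and $x_j$ is the state at its end.

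\begin{lemma}\label{lem:component}
Let $x_0$ and $(x_j,\omega_j,B_j)$, $j\geq1$, take values in standard Borel spaces, with $B_j\in\R^d$. Suppose that the law of the $j$th triple given the past is a fixed kernel evaluated at $x_{j-1}$. Suppose also that $\{x_j\}$ is stationary and that its kernel satisfies $Q(x,\cdot)\geq\frac12\nu$ for all $x$ and some probability measure $\nu$. Let $B_j'$ be a conditionally independent copy of $B_j$ given $(x_{j-1},x_j,\omega_j)$, drawn with fresh randomness, and put
\[
D_j=\tfrac12(B_j-B_j')\one\{\|B_j-B_j'\|\leq2b\}.
\]
Assume that $c_0I\preceq E(D_1D_1^T)\preceq c_0^{-1}I$ and $L\geq b^2d$. Let $\mu_\G$ be the conditional law of $\sum_{j\leq L}B_j$ given $\G=\sigma(x_0,\dots,x_L,\omega_1,\dots,\omega_L)$. Then there is a $\G$-measurable $\Theta$ with $\|\Theta\|_p\leq C(p,c_0)b\sqrt d$ such that, almost surely, for all laws $\mu_1,\mu_2$ and all $0\leq v\leq c_0L$,
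\[
\W_p(\mu_\G*\mu_1,\mu_\G*\mu_2)\leq\Theta+\W_p(\mu_1*\gamma_v,\mu_2*\gamma_v).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_{j\leq L}D_jD_j^T$ and $\bar\Gamma=E\Gamma$. We first show that
\begin{equation}\label{eq:Gamma}
\|\Gamma-\bar\Gamma\|_p\leq C(b\sqrt{Ld}+b^2).
\end{equation}
The minorization gives probability measures $\nu_i$ and kernels $Q_i$ such that
\begin{equation}\label{eq:forget}
Q^i(x,\cdot)=(1-2^{-i})\nu_i+2^{-i}Q_i(x,\cdot).
\end{equation}
If $f$ has stationary mean zero, it follows that $\sup\|Q^if\|\leq2^{1-i}\sup\|f\|$. Also, in the stationary $L^2$ norm, $\|Q^if\|_2\leq\|2^{-i}Q_if\|_2\leq2^{-i/2}\|f\|_2$, by Jensen's inequality and $2^{-i}Q_i\leq Q^i$. Take $f(x)=E(D_1D_1^T\mid x_0=x)-\bar\Gamma/L$ and $\hat f=\sum_{i\geq0}Q^if$. Then
\[
Y_j=D_jD_j^T-\bar\Gamma/L+\hat f(x_j)-\hat f(x_{j-1})
\]
are martingale differences with $\|Y_j\|\leq Cb^2$ and $E\|Y_j\|^2\leq CE\|D_1\|^4\leq Cb^2d$. By \eqref{eq:forget}, the conditional expectation of $\sum_{i=j}^L\|Y_i\|^2$ given the first $j$ blocks and their copies is at most $\alpha=C(Lb^2d+b^4)$. Expanding the power and conditioning successively gives $E(\sum_j\|Y_j\|^2)^q\leq q!\,\alpha^q$ for every integer $q\geq1$. Burkholder's inequality now yields \eqref{eq:Gamma}.

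Given $\G$, the pairs $(B_j,B_j')$ are independent, and each is exchangeable. Put $A_j=B_j-D_j$. Then $A_j+D_j=B_j$, while $A_j-D_j$ equals $B_j'$ on the symmetric event $\{\|B_j-B_j'\|\leq2b\}$ and equals $B_j$ otherwise. Hence $\mu_\G$ is also the conditional law of $\sum_jA_j+\sum_j\epsilon_jD_j$, where the $\epsilon_j$ are new independent signs.

Condition on $\G$ and all the pairs, and apply Lemma~\ref{lem:signs} to the vectors $\bar\Gamma^{-1/2}D_j$. By \eqref{eq:Gamma} and $L\geq b^2d$, the quantity $\delta$ in that lemma satisfies $\|\delta\|_p\leq Cb\sqrt{d/L}\leq C$. Therefore the $\W_p$ distance from $\mu_\G$ to the conditional law of $\sum_jA_j+\bar\Gamma^{1/2}Z$ given $\G$ has $L^p$ norm at most $Cb\sqrt d$. Let $\Theta$ be twice this distance. Since $\bar\Gamma\succeq vI$, the second law has $\gamma_v$ as a convolution factor, and the triangle inequality completes the proof.
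\end{proof}

The mixing time $t_{\rm mix}$ is the least $t\geq1$ with $|P^t(x,A)-\pi(A)|\leq1/4$ for all $x$ and $A$. It is finite exactly when the chain is uniformly ergodic, and in particular for every finite, irreducible, aperiodic chain.

\begin{theorem}\label{thm:dimension}
Suppose that $t_{\rm mix}<\infty$, $\Sigma_\infty\succ0$, and $\|\Sigma_\infty^{-1/2}g(x)\|\leq\beta$ for all $x$. For every $p\geq1$ there is a constant $C$, depending only on $p$ and $t_{\rm mix}$, such that for every initial distribution
\[
\W_p(\Sigma_\infty^{-1/2}U_n,Z)\leq C\beta\sqrt{d/n}
\]
whenever the right-hand side is at most one.
\end{theorem}

\begin{proof}
We may assume that $p\geq2$, that $\Sigma_\infty=I$, and that $n\geq C\beta^2d$ for a large constant $C$.

\paragraph{Step 1: regeneration.}
A bound on the mixing time implies a minorization (compare \citealp{alw}). Let $f(x,\cdot)$ be the density, with respect to $\pi$, of the minimum of the measures $P^{t_{\rm mix}}(x,\cdot)$ and $\pi$. Then $0\leq f\leq1$ and $\int f(x,y)\pi(dy)\geq3/4$. Put $m_0=2t_{\rm mix}$. Since $uw\geq u+w-1$ on $[0,1]^2$,
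\[
P^{m_0}(x,dy)\geq\Bigl(\int f(x,z)f(z,y)\pi(dz)\Bigr)\pi(dy)\geq\Bigl(\int f(z,y)\pi(dz)-\tfrac14\Bigr)_+\pi(dy).
\]
The last measure has mass at least $1/2$, so $P^{m_0}(x,\cdot)\geq\frac12\nu$ for all $x$ and some $\nu$.

We split with $\mathcal C=\mathcal S$. Then $\tau/m_0$ is geometric with parameter $1/2$. Given the history up to any time $k$, the remaining time $(\tau-k)_+$ has uniformly geometric tails. Chains with different initial distributions can be coupled to share $\tau$ and to agree afterwards. Changing the initial distribution therefore changes the law of $S_t$ by at most $C\beta$ in $\W_p$.

\paragraph{Step 2: moments of a cycle.}
The function $\hat g=\sum_kP^kg$ is bounded by $C\beta$. Hence $\|\xi_k\|\leq C\beta$ and $d=E_\pi\|\xi_1\|^2\leq C\beta^2$. Optional stopping gives $h=\hat g-\nu\hat g$, so $m_1=\sum_{k\leq\tau}\xi_k$, and \eqref{eq:kac} gives $\Sigma=I$. It follows that $\|\Phi\|\leq C\beta^2$, $\rho_0\leq C\beta$, and $\rho_k+R_k\leq C\beta\tau_k$. For $q\geq2$,
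\[
\Bigl(\sum_{k\leq\tau}\|\xi_k\|^2\Bigr)^{q/2}\leq\frac q2\sum_{k\leq\tau}\|\xi_k\|^2\Bigl(\sum_{j=k}^\tau\|\xi_j\|^2\Bigr)^{q/2-1}\leq C\beta^{q-2}\sum_{k\leq\tau}\|\xi_k\|^2(\tau-k+1)^{q/2-1}.
\]
Condition the $k$th term on the history up to time $k$, and use $E_\nu\sum_{k\leq\tau}\|\xi_k\|^2=dE_\nu\tau$. Burkholder's inequality then gives $E_\nu\|m_1\|^q\leq C_q\beta^{q-2}d$. The other terms in $\rho_1$ are handled by $d\leq C\beta^2$ and Jensen's inequality, so
\begin{equation}\label{eq:rho}
E_\nu\rho_1^q\leq C_q\beta^{q-2}d,\qquad q\geq2.
\end{equation}

\paragraph{Step 3: the smoothed bound.}
We apply Theorem~\ref{thm:mart} under $P_\nu$, with $s=p+2$ and $N=N(t)$. By \eqref{eq:indep} and \eqref{eq:rho}, we can take $K_s=C\beta^pd$ and $K_\Phi=C\beta^2$. Since $\rho_{k-1}\leq C\beta\tau_{k-1}$ for $k\geq2$, the same two facts allow $\kappa_4=C\beta^2d$. The event $\{k\leq N\}=\{T_{k-1}<t\}$ is determined by $(\F_{k-2},\tau_{k-1})$. So, by \eqref{eq:indep}, we can take $\kappa_3=\|E_\nu(m_1\otimes Y)\|$ with $Y=m_1m_1^T+3H_1$. Bessel's inequality gives
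\[
\kappa_3^2\leq\|E_\nu(m_1m_1^T)\|_{op}\,E_\nu\|Y\|^2\leq CE_\nu\rho_1^4\leq C\beta^2d.
\]
Thus each of $\Lambda_n^{1/p}$, $\Lambda_n$, $K_\Phi/n$ and $\Delta_n$ is at most $C\beta\sqrt{d/n}$. By \eqref{eq:last}, the errors in \eqref{eq:overshoot} contribute at most $C\beta$. We conclude that, for every initial distribution and all positive integers $t\leq n$ and $v\in[cn,n]$,
\begin{equation}\label{eq:smoothA}
\W_p(S_t+\sqrt vZ,\sqrt{t+v}\,Z)\leq C_c\,\beta\sqrt d.
\end{equation}

\paragraph{Step 4: variance given the endpoints of a block.}
From now on let $X_0\sim\pi$. Put $\ell=32m_0^2$, and fix a unit vector $u$ and a function $f$ with $\|f(X_0,X_\ell)\|_2\leq1$. For $1\leq k\leq\ell$, let $i=\lfloor(\ell-k)/m_0\rfloor$. The kernel $P^{\ell-k}$ has a decomposition of the form \eqref{eq:forget}. Its constant part does not contribute to $E[u^T\xi_kf(X_0,X_\ell)]$, because $E(\xi_k\mid X_0)=0$. By Cauchy--Schwarz and $2^{-i}Q_i\leq P^{\ell-k}$, the other part contributes at most $2^{-i/2}$. Summing over $k$ and taking the supremum over $f$,
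\[
\Bigl\|E\Bigl(\sum_{k\leq\ell}u^T\xi_k\Bigm|X_0,X_\ell\Bigr)\Bigr\|_2\leq4m_0.
\]
Now $\sum_{k\leq\ell}\xi_k$ has covariance $\ell I$ and differs from $S_\ell$ by a function of $(X_0,X_\ell)$. Hence
\[
\tfrac\ell2I\preceq E\operatorname{Cov}(S_\ell\mid X_0,X_\ell)\preceq\ell I.
\]

\paragraph{Step 5: conclusion.}
Apply Lemma~\ref{lem:component} with $x_j=X_{j\ell}$, $\omega_j=\ell$, $B_j=S_{j\ell}-S_{(j-1)\ell}$, $b=\ell\beta$ and $L=\lfloor n/(2\ell)\rfloor$. No truncation occurs, so $E(D_1D_1^T)=\frac12E\operatorname{Cov}(S_\ell\mid X_0,X_\ell)$, and we can take $c_0=2/\ell$. Put $t_1=L\ell$ and $t_2=n-t_1$. Given $\G$, the increment $S_n-S_{t_1}$ is independent of $S_{t_1}$, and its law $\mu_1$ is that of $S_{t_2}$ under $P_{x_L}$. The lemma with $\mu_2=\gamma_{t_2}$ and $v=\lfloor c_0L\rfloor$, together with \eqref{eq:smoothA}, gives
\[
\W_p(S_n,S_{t_1}+\sqrt{t_2}Z)\leq C\beta\sqrt d.
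\]
A second use of \eqref{eq:smoothA}, with $t=t_1$ and $v=t_2$, gives $\W_p(S_n,\sqrt nZ)\leq C\beta\sqrt d$.
\end{proof}

\subsection{Extension to General Regenerative Markov Chains}

We now allow unbounded rewards and slow mixing, and we let the constants depend on the chain and the reward.

\begin{assumption}\label{as:chain}
Fix $s>2$ and $1\leq p\leq s$. The chain has a regeneration time such that:
\begin{enumerate}
\item $E_\nu\tau^{s/2}<\infty$ and $E_\nu\max_{k\leq\tau}\|S_k\|^s<\infty$; equivalently, $E_\nu R_1^s<\infty$.
\item $E_\eta R_1^p<\infty$.\hfill$\diamond$
\end{enumerate}
\end{assumption}

Item (1) with $s=2$ is a classical sufficient condition for the central limit theorem. Periodic chains are allowed, and $\tau$ may have polynomial tails.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{as:chain}, there are a positive semidefinite matrix $\Sigma_\infty$ and a constant $C$ such that, for all $n\geq1$,
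\[
\W_p(U_n,\Sigma_\infty^{1/2}Z)\leq Cn^{-\min\{1/2,\,(s-2)/(2p)\}}.
\]
In particular, the rate is $n^{-1/2}$ if $s\geq p+2$.
\end{theorem}

\begin{proof}
We may assume that $s\leq p+2$. Put $e_n=n^{(p+2-s)/(2p)}$, which is nondecreasing in $n$. The claim is that $\W_p(S_n,\sqrt n\Sigma_\infty^{1/2}Z)\leq Ce_n$.

\paragraph{Step 1: reductions.}
Choose a set $\mathcal D$ with $\nu(\mathcal D)\geq1/2$ on which $E_xR_1^s$ is bounded, and let $G=\min\{k\geq1:\zeta_k\in\mathcal D\}$. By \eqref{eq:indep}, $T_G$ is a regeneration time with regeneration law $\nu(\cdot\mid\mathcal D)$. The size $R_1$ of its first cycle is at most $\sum_{k\leq G}R_k$. For $k\geq2$, the event $\{G\geq k\}$ implies $\zeta_1,\dots,\zeta_{k-2}\notin\mathcal D$, and the latter event is independent of cycle $k$. Hence, for $q\in\{p,s\}$,
\[
\Bigl\|\sum_{k\leq G}R_k\Bigr\|_{L^q(P_x)}\leq\|R_1\|_{L^q(P_x)}+\|R_1\|_{L^q(P_\nu)}\sum_{k\geq2}2^{-(k-2)/q}.
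\]
Replacing $\tau$ by $T_G$, we may therefore assume that $\nu(\mathcal D)=1$ and $K:=\sup_{x\in\mathcal D}E_xR_1^s<\infty$. Then $h$ and $\Phi$ are bounded on $\mathcal D$. We will prove the theorem with $\Sigma_\infty=\Sigma$ from \eqref{eq:mk}.

Since $\min\{\tau,t\}\leq R_1^{s-p}e_t^p$, inequality \eqref{eq:last} gives
\begin{equation}\label{eq:lastB}
\sup_{x\in\mathcal D}\|R_{N(t)}\|_{L^p(P_x)}\leq Ce_t.
\end{equation}
Under $P_\eta$, we have $S_n=S_{n\wedge\tau}+S'_{(n-\tau)_+}$, where $S'$ is the sum along a chain started from $\nu$ and is independent of $\tau$. Both $\|S_{n\wedge\tau}\|$ and $\sqrt n-(n-\tau)_+^{1/2}$ are at most $R_1$. So it suffices to treat $\eta=\nu$. By \eqref{eq:overshoot} and \eqref{eq:lastB}, we may also replace $S_n$ by $M_{N(n)}$.

After removing a $\nu$-null set from $\mathcal D$, all the $m_k$ lie almost surely in the range of $\Sigma$ under $P_x$, for every $x\in\mathcal D$. If $\Sigma=0$, there is nothing left to prove. Otherwise, we apply a linear map to the $m_k$ that turns $\Sigma$ into the identity, possibly in a smaller dimension. We still have $\rho_k\leq CR_k$. It remains to show that $\W_p(M_{N(n)},\sqrt nZ)\leq Ce_n$ under $P_\nu$, for large $n$.

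\paragraph{Step 2: the smoothed bound.}
Assumption~\ref{as:mart} holds under $P_x$, uniformly in $x\in\mathcal D$. Since $(s-2)/p\leq\min\{s-2,1\}$, the bound in Theorem~\ref{thm:mart} is at most $Ce_n$. By \eqref{eq:overshoot} and \eqref{eq:lastB}, for all $x\in\mathcal D$ and all positive integers $t\leq n$ and $v\in[cn,n]$, we have under $P_x$
\begin{equation}\label{eq:smoothB}
\W_p(M_{N(t)}+\sqrt vZ,\sqrt{t+v}\,Z)\leq C_c\,e_n.
\end{equation}

\paragraph{Step 3: variance given the endpoints of a block.}
Let $N=N(\ell)$. We claim that, if $\ell$ is large enough, then for all $x\in\mathcal D$, all unit vectors $u$ and all measurable functions $f$,
\begin{equation}\label{eq:anti}
P_x\bigl(|u^TM_N-f(\zeta_N,T_N)|\leq2\bigr)\leq1/2.
\end{equation}
Apply \eqref{eq:smoothB} with $t=n=\ell$ and $v=\lceil c\ell\rceil$. Let $\ell\to\infty$ and then $c\to0$. Since $e_\ell=o(\sqrt\ell)$, this shows that $\W_1(M_N/\sqrt\ell,Z)\to0$ uniformly in $x\in\mathcal D$. By \eqref{eq:lastB}, the same holds for $M_{N-1}$. Hence, for each fixed $w$,
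\begin{equation}\label{eq:conc}
\sup_{x,u,y}P_x(|u^TM_{N-1}-y|\leq w)\to0\qquad\text{as }\ell\to\infty.
\end{equation}
By \eqref{eq:last}, there is a constant $w_0$ with $P_x(R_N>w_0)\leq1/4$ for all $x\in\mathcal D$ and all $\ell$. On $\{R_N\leq w_0\}$, we have $\ell\leq T_N\leq\ell+w_0^2$ and $\|m_N\|\leq Cw_0$. So the probability in \eqref{eq:anti} is at most
\[
\frac14+\sum_{\ell\leq t\leq\ell+w_0^2}P_x\bigl(|u^TM_{N-1}-f(\zeta_N,t)|\leq2+Cw_0\bigr).
\]
The event $\{N=k\}$ and the vector $M_{k-1}$ are determined by $(\F_{k-1},\tau_k)$. By \eqref{eq:indep}, $\zeta_N$ therefore has law $\nu$ and is independent of $M_{N-1}$. Thus \eqref{eq:conc} proves the claim. We fix such an $\ell$.

Work under $P_\nu$. Let $\sigma_0=0$ and $\sigma_j=\min\{k:T_k\geq T_{\sigma_{j-1}}+\ell\}$, and put
\[
x_j=\zeta_{\sigma_j},\qquad\omega_j=T_{\sigma_j}-T_{\sigma_{j-1}},\qquad B_j=M_{\sigma_j}-M_{\sigma_{j-1}}.
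\]
These have the structure required in Lemma~\ref{lem:component}, with $Q(x,\cdot)=\nu$. The copy $B_1'$ is a function of $(x_0,x_1,\omega_1)$ and an independent uniform variable. So \eqref{eq:anti} gives $P(|u^T(B_1-B_1')|>2)\geq1/2$. Choose $b$ with $P(\|B_1-B_1'\|>2b)\leq1/4$. Then $\frac14I\preceq E(D_1D_1^T)\preceq b^2I$, and the lemma applies with $c_0=\min\{1/4,b^{-2}\}$.

\paragraph{Step 4: the blocks rarely take too long.}
Let $L=\lfloor n/(8K\ell)\rfloor$ and $\sigma=\sigma_L$. Each block has at most $\ell$ cycles, so $\sigma\leq n/(8K)$. Put $M^*=\max_{k\leq n}\|M_k\|$. We show that
\begin{equation}\label{eq:bad}
E\bigl((M^*+\sqrt n)^p;\ T_\sigma>n/2\bigr)\leq Ce_n^p.
\end{equation}
Let $q=p+s/2$, $\alpha=\min\{s/2,2\}$, $a^2=(\alpha-1)/(8q)$ and $\mathcal B=\{\max_{k\leq n}R_k>a\sqrt n\}$. For each $k\leq n$,
\[
M^*\leq\max_{j<k}\|M_j\|+\|m_k\|+\max_{k\leq j\leq n}\|M_j-M_k\|.
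\]
By Burkholder's inequality, the first term has $p$th moment at most $Cn^{p/2}$, and so does the third, conditionally on $\F_k$. Also $P(R_k>a\sqrt n\mid\F_{k-1})\leq Cn^{-s/2}$ and $E(R_k^p;R_k>a\sqrt n)\leq Cn^{(p-s)/2}$. Summing over $k$,
\[
E\bigl((M^*+\sqrt n)^p;\mathcal B\bigr)\leq Cn^{1+(p-s)/2}=Ce_n^p.
\]
Next, let $\theta=4q(\log n)/n$ and $\tilde\tau_k=\tau_k\one\{\tau_k\leq a^2n\}$. From $e^y\leq1+y+y^\alpha e^y$ for $y\geq0$, we obtain for large $n$
\[
E(e^{\theta\tilde\tau_k}\mid\F_{k-1})\leq1+K\theta+K\theta^\alpha n^{(\alpha-1)/2}\leq1+2K\theta.
\]
Hence $P(T_\sigma>n/2,\mathcal B^c)\leq e^{-\theta n/2+\theta n/4}=n^{-q}$. On $\mathcal B^c$ we have $M^*\leq Cn^{3/2}$, so this event contributes at most $Cn^{3p/2-q}\leq Ce_n^p$. This proves \eqref{eq:bad}.

\paragraph{Step 5: conclusion.}
The event $\{T_\sigma\leq n/2\}$ belongs to the $\sigma$-field $\G$ of Lemma~\ref{lem:component}. On this event, put $t=n-T_\sigma$. Given $\G$, the increment $M_{N(n)}-M_\sigma$ is independent of $M_\sigma$, and its law $\mu_1$ is that of $M_{N(t)}$ under $P_{x_L}$. Apply the lemma with $\mu_2=\gamma_t$ and $v=\lfloor c_0L\rfloor$. By \eqref{eq:smoothB}, the conditional laws of $M_{N(n)}$ and $M_\sigma+\sqrt tZ$ are within $\Theta+Ce_n$ of each other.

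Let $\sigma'=\sigma\wedge\min\{k:T_k>n/2\}$. This stopping time equals $\sigma$ on $\{T_\sigma\leq n/2\}$. Using \eqref{eq:bad} on the complement, we get
\[
\W_p\bigl(M_{N(n)},\ M_{\sigma'}+(n-T_{\sigma'})_+^{1/2}Z\bigr)\leq Ce_n.
\]
Finally, $T_{\sigma'-1}\leq n/2$. By Theorem~\ref{thm:mart}, the second vector is within $Ce_n$ of $\sqrt nZ$.
\end{proof}

The next corollary covers the settings of \citep{srikant} and the unweighted sums of \citep{zxb}. The terminology is that of \citep{meyn}.

\begin{corollary}\label{cor:cases}
Let $s>2$ and $1\leq p\leq s$. Assumption~\ref{as:chain}, and hence the bound in Theorem~\ref{thm:general}, holds in each of the following cases.
\begin{enumerate}
\item The state space is finite and the chain is irreducible.
\item The chain is $\psi$-irreducible and aperiodic. There is a function $\ve:\mathcal S\to[1,\infty)$, unbounded off petite sets, with $P\ve\leq\lambda\ve+K_0$ for some $\lambda\in[0,1)$ and $K_0<\infty$. Moreover, $\|g\|^s\leq C\ve$ and $E\,\ve(X_0)^{p/s}<\infty$.
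\item The chain is stationary and uniformly ergodic, $\pi\|g\|^s<\infty$, and $p<s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a_k=1+\|g(X_k)\|$, so that $R_1\leq\sum_{k<\tau}a_k$. In case (1), split with $\mathcal C$ a single state and $m_0=1$. Then $\tau$ has geometric tails and $g$ is bounded.

In case (2), the set $\mathcal C=\{\ve\leq2K_0/(1-\lambda)\}$ is petite, and hence small \citep[Theorem~5.5.7]{meyn}. Outside $\mathcal C$ we have $P\ve\leq\lambda'\ve$ with $\lambda'=(1+\lambda)/2$. So the first time $\sigma_{\mathcal C}\geq0$ at which the chain is in $\mathcal C$ satisfies $E_x(\ve(X_k);k<\sigma_{\mathcal C})\leq(\lambda')^k\ve(x)$. By Minkowski's inequality, $\sum_{k<\sigma_{\mathcal C}}a_k$ has $L^s(P_x)$ norm at most $C\ve(x)^{1/s}$. Since $P^j\ve$ is bounded on $\mathcal C$, the sum of the $a_k$ over one trial and the following wait for $\mathcal C$ has bounded conditional $L^s$ norm. The $i$th trial takes place with probability $(1-\varepsilon)^{i-1}$. Hence $\|R_1\|_{L^s(P_x)}\leq C\ve(x)^{1/s}$. Both items follow, since $\varepsilon\,\nu\ve\leq P^{m_0}\ve(x)<\infty$ for $x\in\mathcal C$.

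In case (3), take $\tau$ from Step 1 of the proof of Theorem~\ref{thm:dimension}. Since $\sum_jj^{-2}<2$, we have $R_1^s\leq2^s\sum_{k<\tau}(\tau-k)^{2s}a_k^s$. Conditioning on the history up to time $k$ and using \eqref{eq:kac} gives $E_\nu R_1^s\leq C\pi(1+\|g\|)^s$. Under $P_\pi$, H\"older's inequality gives $\|R_1\|_p\leq\sum_k\|a_0\|_sP(\tau>k)^{1/p-1/s}<\infty$.
\end{proof}

\subsection{Lower Bounds}

The first example below is the lattice example of \citet{zhai}, and the second is a standard heavy-tailed one.

\begin{proposition}\label{prop:lower}
Let $p\geq1$.
\begin{enumerate}
\item For every $d$ and $\beta\geq\sqrt d$, there is an i.i.d.\ sequence with $\Sigma_\infty=I$ and $\|g\|\leq\beta$ such that $\W_p(U_n,Z)\geq c\beta\sqrt{d/n}$ for all $n\geq\beta^2$. The constant $c>0$ is absolute.
\item For every $\alpha>2$, there is a real i.i.d.\ sequence with finite moments of all orders below $\alpha$ such that $\W_p(U_n,\Sigma_\infty^{1/2}Z)\geq n^{-(\alpha-2)/(2p)-o(1)}$.
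\item For every $\alpha>1$ and $\kappa\in(0,1/2)$, there are a dimension $d$ and a chain started from $\nu$, with $\max_{k\leq\tau}\|S_k\|$ bounded and $P_\nu(\tau>k)=(k+1)^{-\alpha}$, such that $\W_p(U_n,\Sigma_\infty^{1/2}Z)\geq cn^{-(\alpha-1+(p+2)\kappa)/p}$ for some $c>0$ and all large $n$.
\end{enumerate}
\end{proposition}

By (1), the bound in Theorem~\ref{thm:dimension} and the rate $n^{-1/2}$ are optimal. By (2) with $\alpha$ slightly larger than $s$, so is the exponent $(s-2)/(2p)$. In particular, the rate $n^{-1/2}$ can fail under any moment condition of order less than $p+2$. By (3), for $s\leq p+2$, the moment $s/2$ of the cycle length cannot be replaced by a smaller one that works in every dimension.

\begin{proof}
For (1), let $g$ equal each of the $2d$ signed coordinate vectors of length $\beta$ with probability $1/(2\beta^2)$, and let it be zero otherwise. Then $U_n\in w\mathbb Z^d$, where $w=\beta/\sqrt n\leq1$. Hence $\W_1(U_n,Z)\geq d^{-1/2}\sum_iE\operatorname{dist}(Z_i,w\mathbb Z)\geq cw\sqrt d$.

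For (2), take $g$ symmetric with $P(|g|>t)=t^{-\alpha}$ for $t\geq1$. By the symmetrization inequality \citep[Section~V.5]{feller},
\[
P(|U_n|>2\log n)\geq\tfrac12P\Bigl(\max_{k<n}|g(X_k)|>2\sqrt n\log n\Bigr)\geq n^{1-\alpha/2-o(1)}.
\]
The normal limit exceeds $\log n$ in absolute value with probability smaller than any power of $1/n$. So, in any coupling, the two variables differ by at least $\log n$ with probability $n^{1-\alpha/2-o(1)}$ or more.

For (3), the state is a pair $(j,w)$ and the reward is $w$. Under $\nu$, the integer $j$ has the stated law of $\tau$, and $w$ is independent of $j$ and uniform on $\{-1,1\}^d$. The chain moves from $(j,w)$ to $(j-1,0)$ if $j>1$, and restarts from $\nu$ if $j=1$. Here $\Sigma_\infty=I/E_\nu\tau$. With probability at least $cn^{1-2\kappa-\alpha}$, one of the first $\lceil n^{1-2\kappa}\rceil$ cycles is longer than $n$. Given this event, Chebyshev's inequality shows that $\|U_n\|\leq\varrho:=2\sqrt dn^{-\kappa}$ with probability at least $1/2$. The normal limit gives mass $O(n^{-\kappa d})$ to the ball of radius $2\varrho$, which is negligible if $\kappa d>\alpha-1+2\kappa$. Therefore $\W_p^p\geq c\varrho^pn^{1-2\kappa-\alpha}$.
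\end{proof}

\section{An Application to TD Learning}\label{sec:td}

In TD learning with linear function approximation, the parameter of interest solves $\bar A\theta^*+\bar b=0$ \citep{tvr}. Here $\bar A=\pi A$ and $\bar b=\pi b$, for a matrix function $A$ and a vector function $b$ of the state. For the averaged TD recursion with step size $k^{-\delta}$, the bound in \citep{srikant} is at best of order $n^{-1/6}$. \citet{zxb} improve it to $n^{1/2-\delta}+n^{\delta-1}$, which is at best $n^{-1/4}$, and show that this order is sharp for averaged Markovian stochastic approximation. That limitation comes from the step size. Least-squares TD learning \citep{bradtke} has no step size, and we show that it inherits the rate $n^{-1/2}$.

Let $A_n$ and $b_n$ be the averages of $A(X_k)$ and $b(X_k)$ over $0\leq k<n$, and fix a radius $\varrho>\|\theta^*\|$. Define $\hat\theta_n=-A_n^{-1}b_n$ if $A_n$ is invertible and $\|A_n^{-1}b_n\|\leq\varrho$, and $\hat\theta_n=0$ otherwise.

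\begin{theorem}\label{thm:td}
Suppose that $\bar A$ is invertible and that Assumption~\ref{as:chain} holds with $s=p+2$ for the reward $r=(A,b)$. Let $\Sigma_{\rm TD}$ be the asymptotic covariance for the reward $A(x)\theta^*+b(x)$. Then
\[
\W_p\bigl(\sqrt n(\hat\theta_n-\theta^*),\ (\bar A^{-1}\Sigma_{\rm TD}\bar A^{-T})^{1/2}Z\bigr)=O(n^{-1/2}).
\]
\end{theorem}

\begin{proof}
Here $U_n=\sqrt n(A_n-\bar A,b_n-\bar b)$, and its limiting covariance may be singular. By Theorem~\ref{thm:general}, there is a coupling $U_n=G+\mathcal E$ with $G\sim N(0,\Sigma_\infty)$ and $\|\mathcal E\|_p\leq Cn^{-1/2}$. The vector $Y_n=-\sqrt n\bar A^{-1}(A_n\theta^*+b_n)$ is a fixed linear function of $U_n$, so it is within $Cn^{-1/2}$ of the stated limit in $\W_p$.

If $\|U_n\|\leq c\sqrt n$ for a small constant $c$, then $\hat\theta_n-\theta^*=-A_n^{-1}(A_n\theta^*+b_n)$ and $\|A_n^{-1}-\bar A^{-1}\|\leq C\|U_n\|/\sqrt n$. Otherwise, $\sqrt n\|\hat\theta_n-\theta^*\|\leq2\varrho\sqrt n\leq C\|U_n\|$. In both cases,
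\[
\|\sqrt n(\hat\theta_n-\theta^*)-Y_n\|\leq C\min\{\|U_n\|^2/\sqrt n,\ \|U_n\|\}\leq C\bigl(\|G\|^2/\sqrt n+\|\mathcal E\|\bigr).
\]
The last step follows by considering which of $\|G\|$ and $\|\mathcal E\|$ is larger. Taking $L^p$ norms proves the theorem.
\end{proof}

\section{Conclusions}\label{sec:concl}

In every Wasserstein distance of finite order, functions of Markov chains approach their normal limit as fast as independent sums, under moment conditions of the same order. For bounded functions of uniformly ergodic chains, the dependence on the dimension is also the same.

We have not settled the following questions:
\begin{itemize}
\item Theorem~\ref{thm:dimension} needs a bounded reward and a finite mixing time. The constant in Theorem~\ref{thm:general} is not explicit in $d$, mainly because Step 3 of its proof is qualitative.
\item The third example in Proposition~\ref{prop:lower} needs a large dimension. For a fixed $d$, fewer than $s/2$ moments of the cycle length may suffice.
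\item The sharp growth of the constants in $p$, which is relevant to moderate deviations, is not determined here.
\item A version of Theorem~\ref{thm:general} for weighted sums would help to extend the stochastic approximation results of \citep{zxb} beyond uniformly ergodic chains.
\end{itemize}

\appendix

\section{Proofs of Lemmas~\ref{lem:step} and~\ref{lem:signs}}\label{app:gauss}

By monotonicity, we may assume that $p\geq2$. Both proofs use the following result \citep[Theorem~8.3.1]{ags}. Let $(\mu_t)_{t_0\leq t\leq t_1}$ be a weakly continuous family of laws with finite $p$th moments. If it satisfies $\partial_t\mu_t+\nabla\cdot(w_t\mu_t)=0$ in the sense of distributions for a vector field $w_t$, then
\begin{equation}\label{eq:flow}
\W_p(\mu_{t_0},\mu_{t_1})\leq\int_{t_0}^{t_1}\|w_t\|_{L^p(\mu_t)}\,dt.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
In this proof, norms of functions are taken with respect to $\gamma=\gamma_1$. Let $f_{y,H}$ be the density of $N(y,I+H)$ with respect to $\gamma$. The two laws to be compared have densities $F_0=Ef_{y_0,H_0}$ and $F_1=Ef_{y_0+y,H_0+H}$.

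We first bound $\W_p$ by a norm of $F_1-F_0$, following \citep{peyre,ledoux}. After diagonalizing $H$, the integral $\int f_{y,H}^{\pm2p}d\gamma$ is a product of one-dimensional integrals. Each factor is a smooth function, near the origin, of one coordinate of $y$ and one eigenvalue of $H$. At the origin it has value one and gradient zero. So the product is at most $\exp(C_p(\|y\|^2+\|H\|^2))$ for small $y$ and $H$. For small $a_p$, Jensen's inequality then shows that $F_t=(1-t)F_0+tF_1$ satisfies $\int F_t^{\pm2p}d\gamma\leq2$ for $0\leq t\leq1$.

Let $\mathsf P_t$ be the Ornstein--Uhlenbeck semigroup, and put $u=\int_0^\infty\nabla\mathsf P_t(F_1-F_0)\,dt$. Then $\int\varphi(F_1-F_0)d\gamma=\int\nabla\varphi\cdot u\,d\gamma$ for every test function $\varphi$. Mehler's formula and Bessel's inequality give $\|\nabla\mathsf P_tf\|\leq(e^{2t}-1)^{-1/2}(\mathsf P_tf^2)^{1/2}$ pointwise, so $\|u\|_{2p}\leq C\|F_1-F_0\|_{2p}$. Apply \eqref{eq:flow} with $\mu_t=F_t\gamma$ and $w_t=u/F_t$. By Cauchy--Schwarz, $\int\|u\|^pF_t^{1-p}d\gamma\leq2\|u\|_{2p}^p$. Hence
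\begin{equation}\label{eq:sobolev}
\W_p(F_0\gamma,F_1\gamma)\leq C_p\|F_1-F_0\|_{2p}.
\end{equation}

To bound the right-hand side, we use Hermite expansions. For a power series $\phi(z)=\sum_j\langle\phi_j,z^{\otimes j}\rangle$ with symmetric coefficients, define $|\phi|_\theta=\sum_j\theta^j\sqrt{j!}\,\|\phi_j\|$. Since $(i+j)!\leq2^{i+j}i!\,j!$,
\begin{equation}\label{eq:product}
|\phi\psi|_\theta\leq|\phi|_{\sqrt2\theta}\,|\psi|_{\sqrt2\theta}.
\end{equation}
For $f\in L^2(\gamma)$, let $\mathcal Tf(z)=\int e^{z^Tx-\|z\|^2/2}f(x)\gamma(dx)$. The $j$th Hermite component of $f$ has $L^2$ norm $\sqrt{j!}\,\|(\mathcal Tf)_j\|$. By hypercontractivity \citep[Theorem~5.10]{janson}, its $L^{2p}$ norm is at most $(2p-1)^{j/2}$ times as large. Thus $\|f\|_{2p}\leq|\mathcal Tf|_\theta$ for $\theta=\sqrt{2p-1}$.

We have $\mathcal Tf_{y,H}=e^q$, where $q(z)=y^Tz+z^THz/2$. Define $q_0$ in the same way from $(y_0,H_0)$. Let $q^{[j]}$ be the part of $e^q$ of degree $j$. Since $\sqrt{(2k)!}\leq2^kk!$,
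\[
|q^{[j]}|_{\sqrt2\theta}\leq(\sqrt2\theta)^j\sqrt{j!}\sum_{i+2k=j}\frac{\|y\|^i\|H\|^k}{i!\,k!\,2^k}\leq(2\theta\varrho)^j.
\]
The same bound holds for $q_0$ with $\varrho_0$. We take $a_p\leq1/(4\theta)$, so that these bounds decay geometrically. The coefficients of $q^{[1]}$, $q^{[2]}$ and $q^{[3]}$ are $y$, $\frac12(yy^T+H)$ and the symmetrization of $\frac16y\otimes(yy^T+3H)$. Finally,
\begin{align*}
\mathcal T(F_1-F_0)=E[e^{q_0}(e^q-1)]
&=E\bigl[e^{q_0}E(q^{[1]}+q^{[2]}\mid\mathcal H)\bigr]+Eq^{[3]}\\
&\quad+E\bigl[(e^{q_0}-1)q^{[3]}\bigr]+E\Bigl[e^{q_0}\sum_{j\geq4}q^{[j]}\Bigr].
\end{align*}
By \eqref{eq:product}, the two terms on the first line are bounded in the norm $|\cdot|_\theta$ by the first three terms in the lemma. The two terms on the second line are bounded by $C_pE(\varrho_0\varrho^3)$ and $C_pE\varrho^4$. Together with \eqref{eq:sobolev}, this proves the lemma.
\end{proof}

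\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We use the Ornstein--Uhlenbeck interpolation, as in \citep{otto,bonis}. Let $S=\sum_j\epsilon_jv_j$ and $\Gamma=\sum_jv_jv_j^T$. Then $\|\Gamma\|_{op}\leq1+\delta$ and $\operatorname{Tr}\Gamma\leq d(1+\delta)$. For $t\geq b$, put $Y_t=(S+tZ)/\sqrt{1+t^2}$. We have
\[
\|Y_b-S\|_p\leq b\|Z\|_p+b\|S\|_p\leq Cb\sqrt{d(1+\delta)},
\]
and $Y_t\to Z$ in $L^p$ as $t\to\infty$. The laws of $Y_t$ satisfy the continuity equation with velocity $E(\partial_tY_t\mid Y_t)$, so \eqref{eq:flow} gives
\begin{equation}\label{eq:ou}
\W_p(Y_b,Z)\leq\int_b^\infty\frac{t}{(1+t^2)^{3/2}}\,\|E(S-Z/t\mid Y_t)\|_p\,dt.
\end{equation}
Fix $t\geq b$, and let $\alpha_j=v_j^TZ/t$, $\delta_j=\|v_j\|^2/t^2\leq1$ and $w_j=\alpha_j+\epsilon_j\delta_j$. Then
\[
S-Z/t=\sum_jv_j(\epsilon_j-\alpha_j)+(\Gamma-I)Z/t.
\]
The last term contributes at most $C\delta$ to \eqref{eq:ou}. Given $Y_t$ and the signs $\epsilon_i$ with $i\neq j$, the variable $w_j=v_j^T(\epsilon_jv_j+tZ)/t^2$ is known, and Bayes' formula shows that $\epsilon_j$ has conditional mean $\tanh w_j$. Since $\epsilon_j-\alpha_j=(1+\delta_j)\epsilon_j-w_j$, the conditional mean of $\epsilon_j-\alpha_j$ is
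\[
\psi_j=(1+\delta_j)\tanh w_j-w_j.
\]
From $|\psi_j|\leq\delta_j|w_j|+|w_j|^3/3$ and $\|w_j\|_{3p}\leq C\sqrt{\delta_j}$, we get $\|\psi_j\|_p\leq C\delta_j^{3/2}$. By the tower property and Jensen's inequality,
\[
\Bigl\|E\Bigl(\sum_jv_j(\epsilon_j-\alpha_j)\Bigm|Y_t\Bigr)\Bigr\|_p\leq\Bigl\|\sum_jv_j\psi_j\Bigr\|_p\leq\|\Gamma\|_{op}^{1/2}\Bigl(\sum_j\|\psi_j\|_p^2\Bigr)^{1/2}\leq\frac{C(1+\delta)b^2\sqrt d}{t^3}.
\]
This contributes at most $C(1+\delta)b\sqrt d$ to \eqref{eq:ou}, which completes the proof.
\end{proof}

\end{document}
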